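# VARIETIES IN WHICH EVERY ALGEBRA IS PROJECTIVE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine the varieties all of whose members are projective. They are the finite varietal products of matrix powers of sets, matrix powers of pointed sets, and an affine variety over a semisimple ring. The same list describes the abelian varieties whose finitely generated members are projective. No finiteness assumption is made on the variety or on its language.

## 1. INTRODUCTION

Let $\mathcal V$ be a variety. An algebra $\mathbf P\in\mathcal V$ is **projective** if each homomorphism from a member of $\mathcal V$ onto $\mathbf P$ has a right inverse, which we call a **section**. All modules over a ring are projective precisely when the ring is semisimple, and the Wedderburn–Artin theorem lists these rings. Our purpose is to find the corresponding list for arbitrary varieties.

Givant [4] proved that a nontrivial variety whose members are all free is term equivalent to sets, pointed sets, or vector spaces or affine spaces over a division ring. Kearnes, Kiss and Szendrei [10] obtained the same conclusion assuming only that the finitely generated members are free. Campion [2] asked for the classification with "projective" in place of "free", and we know of no earlier solution. Theorem 5.1 gives the classification. It also shows that for abelian varieties it is enough to test the finitely generated members. Unlike the varieties in Givant's list, ours need not be minimal, and much of the work lies in decomposing them.

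The method comes from Kearnes and Szendrei [14], who study projectivity by localizing to the range of an idempotent term which is separating and dense. Section 2 reduces the problem to abelian varieties generated by simple algebras. In Section 3 a separating idempotent shows that each of these simple algebras is finite or generates an affine variety. In Section 4 we construct idempotents whose ranges are jointly dense, and this decomposes the variety.

Kearnes [9] has applied localization to categorical quasivarieties. Decompositions with affine and strongly abelian factors are known for decidable locally finite varieties [15] and for superstable varieties in a countable language [7]. Locally finite varieties in which subalgebras of free algebras are free are classified in [13]. We do not use these results.

## 2. PROJECTIVITY AND ABELIAN VARIETIES

Algebras are nonempty and operations are finitary. Constants are regarded as constant unary operations. We write $\mathcal V(\mathbf S)$ for the variety generated by $\mathbf S$.

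An algebra is **abelian** if, for each term $t$ and all $a,b$, the truth of $t(a,\bar c)=t(b,\bar c)$ does not depend on $\bar c$. This is the **term condition**. It holds if and only if the diagonal of the square of the algebra is a congruence class. An algebra is **strongly abelian** if $t(a,\bar c)=t(b,\bar d)$ implies $t(a,\bar u)=t(b,\bar u)$ for all $\bar u$. A variety has one of these properties if all its members do. An abelian variety with a Mal'cev term is **affine**.

A **Taylor term** is a term $t$ satisfying $t(x,\dots,x)=x$ and, for each $i$, an identity $t(\dots)=t(\dots)$ in $x,y$ with $x$ in the $i$th place on the left and $y$ there on the right. In a strongly abelian algebra such a term depends on no variable. Hence a nontrivial strongly abelian algebra has no Taylor term, and in particular no Mal'cev term.

The $m$th **matrix power** of the variety of sets consists, up to isomorphism, of the algebras $X^m$ equipped with all operations each of whose coordinates is a coordinate of one of the arguments. For pointed sets a coordinate may also be the base point. In both cases $X\mapsto X^m$ is a categorical equivalence which preserves and reflects surjections [18].

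We shall use four published theorems.

- **(A)** An abelian variety which is not affine has a nontrivial strongly abelian subvariety [11].
- **(B)** A finite simple abelian algebra has no nontrivial proper subalgebra [20].
- **(C)** A minimal variety generated by a finite strongly abelian algebra is term equivalent to a matrix power of the variety of sets or of pointed sets [12, 17].
- **(D)** An idempotent variety without a Taylor term contains a two-element algebra whose operations are projections [19].

We also need some terminology from [14]. Let $e$ be a unary term with $\mathbf A\models e(e(x))=e(x)$. The **localization** $e(\mathbf A)$ has universe $e(A)$, and its operations are the restrictions of the terms $et$. The localizations of the members of a variety $\mathcal W\models e^2=e$ form a variety $e(\mathcal W)$. The term $e$ **separates** $\mathbf A$ if the maps $eg$, with $g$ a unary term, distinguish the elements of $A$. It is **dense** for $\mathbf A$ if $e(A)$ generates $\mathbf A$.

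Only our first lemma needs large algebras. The construction in its proof is the familiar one showing that nonabelian varieties are unstable; see [1].

**Lemma 2.1.** *Let $\mathcal V$ be a variety with language $L$, and put $\kappa=(|L|+\aleph_0)^+$. If every member of $\mathcal V$ of size at most $\kappa$ embeds in a free algebra of $\mathcal V$, then $\mathcal V$ is abelian.*

*Proof.* Suppose that $t(u,\bar a)=t(v,\bar a)$ and $t(u,\bar b)\ne t(v,\bar b)$ in some $\mathbf A\in\mathcal V$. For $i<\kappa$ define a tuple $\bar x_i$ and an element $y_i$ in $\mathbf A^\kappa$ by
$$
(\bar x_i(k),y_i(k))=\begin{cases}(\bar b,u)&\text{if }k<i,\\ (\bar a,v)&\text{if }k\ge i.\end{cases}
$$
Identifying $u$ with a constant function, we have
$$
t(y_j,\bar x_i)=t(u,\bar x_i)\iff i\le j. \tag{2.1}
$$
Embed the subalgebra generated by these elements in a free algebra. Each tuple $(\bar x_i,y_i,u)$ is given by terms in a finite set $X_i$ of free generators. By the $\Delta$-system lemma, $\kappa$ of the sets $X_i$ have a common pairwise intersection $Y$.

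There are fewer than $\kappa$ tuples of terms. Hence for some $i<j$ the two tuples are given by the same terms, with the members of $Y$ in the same places and the members of $X_i\setminus Y$ replaced by those of $X_j\setminus Y$. A permutation of the free generators now induces an automorphism which fixes $u$ and interchanges $(\bar x_i,y_i)$ with $(\bar x_j,y_j)$. This contradicts (2.1). $\square$

**Lemma 2.2.** *Assume that the finitely generated members of $\mathcal V$ are projective.*

1. *There is an idempotent unary term $o$ such that, for each $\mathbf A\in\mathcal V$, the set $o(A)$ consists exactly of the elements that form one-element subalgebras.*
2. *Every congruence of a finitely generated member of $\mathcal V$ is finitely generated. Thus these congruences satisfy the ascending chain condition, and every nontrivial finitely generated member has a simple quotient.*
3. *A finitely generated simple algebra in the variety generated by a class $\mathcal K\subseteq\mathcal V$ embeds in a member of $\mathcal K$.*
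4. *If $\mathcal V$ is abelian, then it is generated by its finitely generated simple members.*

*Proof.* For (1), take $o(x)$ to be the image of a section of the map from $\mathbf F_{\mathcal V}(x)$ onto the trivial algebra.

Let $\theta$ be a congruence of an algebra $\mathbf A$ generated by $a_1,\dots,a_n$. A section of $\mathbf A\to\mathbf A/\theta$ yields an idempotent endomorphism $\rho$ with kernel $\theta$. The congruence generated by the pairs $(a_i,\rho(a_i))$ contains every pair $(a,\rho(a))$, so it is $\theta$. This proves (2).

The simple algebra in (3) embeds in a free algebra of the variety generated by $\mathcal K$, hence in a product of members of $\mathcal K$. Some coordinate projection is nonconstant on it, and so is injective on it.

For (4) it suffices to show that a finitely generated subdirectly irreducible $\mathbf A\in\mathcal V$ is simple. Choose an idempotent endomorphism $\rho$ whose kernel is the monolith $\mu$. Choose a congruence $\Delta$ of $\mathbf A^2$ which has the diagonal as a class. Consider the homomorphism
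$$
h\colon\mathbf A\to\mathbf A^2/\Delta,\qquad a\mapsto(a,\rho(a))/\Delta .
$$
For $a\ne\rho(a)$ we have $(a,\rho(a))\in\mu$ and $h(a)\ne h(\rho(a))$. Thus $\ker h$ does not contain $\mu$, and $h$ is injective. Since $h$ is constant on $\rho(A)$, that set is a singleton. Hence $\mu$ is the total congruence. $\square$

We will use Mal'cev's description of principal congruences in the following form. If $\mathbf S$ is simple and $a\ne b$ in $S$, then any two elements of $S$ are joined by a chain with links $\{p(a),p(b)\}$, where each $p$ is a unary polynomial. If $e$ is an idempotent term and the two elements lie in $e(S)$, we may apply $e$ to the chain and assume that each $p$ has range in $e(S)$.

**Lemma 2.3.** *Let $\mathbf S$ be simple and abelian, and let $a\ne b$ in $S$. If the term $t(x,\bar y)$ depends on $x$ in $\mathbf S$, then there is a binary term $h$ such that*
$$
t(h(a,a),\bar d)\ne t(h(b,a),\bar d)\quad\text{for all }\bar d .
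$$
*In particular, $t$ depends on $x$ in every nontrivial subalgebra of $\mathbf S$.*

*Proof.* Choose $u,v,\bar d$ with $t(u,\bar d)\ne t(v,\bar d)$. Some link in a chain from $u$ to $v$ gives a term $g$ and a tuple $\bar c$ with $t(g(a,\bar c),\bar d)\ne t(g(b,\bar c),\bar d)$. By the term condition we may replace each entry of $\bar c$ by $a$, and $\bar d$ by any tuple. $\square$

## 3. SIMPLE ALGEBRAS AND THEIR LOCALIZATIONS

Throughout Sections 3 and 4, $\mathcal V$ is an abelian variety whose finitely generated members are projective. Its subvarieties inherit both properties. We begin with a local description of the simple algebras. The second case of the proof adapts an argument from [10].

**Lemma 3.1.** *Let $\mathbf S\in\mathcal V$ be finitely generated and simple, and assume that $\mathcal V(\mathbf S)$ is not affine. There is a unary term $e$, idempotent and nonconstant on $\mathbf S$, such that every operation of $e(\mathbf S)$ is a projection or is constant.*

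*Proof.* By (A), $\mathcal V(\mathbf S)$ has a nontrivial strongly abelian subvariety $\mathcal W$. By Lemma 2.2, $\mathcal W$ has finitely generated simple members, and each such member $\mathbf T$ embeds in $\mathbf S$. By Lemma 2.3, a term depends on the same variables in $\mathbf T$ as in $\mathbf S$.

Suppose first that $o$ is nonconstant on $\mathbf S$. Then $o(\mathcal W)$ is a nontrivial idempotent variety of strongly abelian algebras. By (D) there is $\mathbf A\in\mathcal W$ such that $o(\mathbf A)$ is a two-element algebra whose operations are projections. We may assume that $o$ is dense for $\mathbf A$, so that $\mathbf A$ has a finitely generated simple quotient $\mathbf T$. Each term $ot(o(x_1),\dots,o(x_n))$ depends on at most one variable in $\mathbf A$, hence in $\mathbf T$, hence in $\mathbf S$. As $o(\mathbf S)$ is idempotent, we can take $e=o$.

Now suppose that $o$ is constant on $\mathbf S$, and write $0$ for its value in any member of $\mathcal V(\mathbf S)$. A nonzero element of a member of $\mathcal W$ generates a nontrivial subalgebra. Therefore $\mathcal W$ contains a one-generated simple algebra $\mathbf T$, which is a retract of $\mathbf F=\mathbf F_{\mathcal V(\mathbf S)}(x)$. We identify $\mathbf T$ with the subalgebra of $\mathbf F$ generated by $e(x)$, where $x\mapsto e(x)$ is the retraction. The term $e$ is idempotent and nonconstant on $\mathbf S$.

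Let $a$ be a nonzero element of $e(T)$. The substitution $x\mapsto a$ induces an endomorphism of $\mathbf T$ taking $e(x)$ to $a$ and $0$ to $0$. It is injective because $\mathbf T$ is simple. Consequently a unary term which vanishes at $a$ vanishes at $e(x)$, and so on all of $e(T)$.

The same is true of any polynomial $p(y)=t(y,\bar c)$ of $\mathbf T$. Indeed, if $p(a)=0$, then $t(a,\bar c)=t(0,\bar 0)$. Since $\mathbf T$ is strongly abelian, $t(a,\bar 0)=0$. Thus $t(y,\bar 0)$ is constant on $e(T)$, and the term condition shows that $p$ is too.

If $e(T)$ had distinct nonzero elements $a,b$, a chain from $a$ to $0$ would supply a polynomial vanishing at exactly one of them. Hence $e(T)=\{0,e(x)\}$. Write $1$ for $e(x)$.

Suppose that an operation $f$ of $e(\mathbf T)$ depends on its first two variables. The term condition gives $f(1,0,\bar 0)=1=f(0,1,\bar 0)$. Since $\mathbf T$ is strongly abelian, this makes $f$ independent of its first variable, a contradiction. So the terms $et(e(x_1),\dots,e(x_n))$ depend on at most one variable in $\mathbf T$, and hence in $\mathbf S$. Finally, for a unary term $r$, the element $er(e(x))$ of $\mathbf F$ lies in $e(T)$. It therefore equals $0$ or $e(x)$, which completes the proof. $\square$

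Separation carries this information from $e(\mathbf S)$ back to $\mathbf S$.

**Theorem 3.2.** *Let $\mathbf S\in\mathcal V$ be finitely generated and simple. Either $\mathcal V(\mathbf S)$ is affine, or $\mathbf S$ has no nontrivial proper subalgebra and $\mathcal V(\mathbf S)$ is a minimal variety, term equivalent to a matrix power of sets or of pointed sets.*

*Proof.* Assume that $\mathcal V(\mathbf S)$ is not affine. Let $e$ be as in Lemma 3.1, and choose $a\ne b$ in $e(S)$.

We claim that every term $et$ depends on at most one variable in $\mathbf S$. If it depends on its first two variables, choose terms $h_1,h_2$ for them by Lemma 2.3. Then
$$
f(y_1,y_2,w)=et(h_1(y_1,w),h_2(y_2,w),w,\dots,w)
$$
is an operation of $e(\mathbf S)$ for which $f(a,a,a)$ differs from both $f(b,a,a)$ and $f(a,b,a)$. This contradicts Lemma 3.1.

It follows that a nonconstant unary polynomial of $\mathbf S$ with range in $e(S)$ is a term operation $eg$. Its restriction to $e(S)$ is the identity or a constant. Hence the only nontrivial link in a chain in $e(S)$ arising from $(a,b)$ is $\{a,b\}$, and so $e(S)=\{a,b\}$. Also, for any $u\ne v$ in $S$, a chain from $a$ to $b$ arising from $(u,v)$ gives a unary term $g$ with $eg(u)\ne eg(v)$. Thus $e$ separates $\mathbf S$.

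By Lemma 2.2 (2), the congruence of $\mathbf F_{\mathcal V}(x,y)$ generated by all pairs $(eg(x),eg(y))$ is generated by those belonging to finitely many terms $g_1,\dots,g_n$. The maps $eg_1,\dots,eg_n$ then distinguish the elements of $S$. Therefore $|S|\le 2^n$.

By (B), $\mathbf S$ has no nontrivial proper subalgebra. Every nontrivial subvariety of $\mathcal V(\mathbf S)$ has a finitely generated simple member, which embeds in $\mathbf S$ and so is isomorphic to it. Thus $\mathcal V(\mathbf S)$ is minimal. It is strongly abelian by (A), and (C) applies. $\square$

We turn to the affine case. Let $R$ be a ring with $1$, possibly the zero ring, and let $I$ be a left ideal. Write $\mathcal A(R,I)$ for the class of algebras isomorphic to reducts of left $R$-modules to the operations
$$
r_1x_1+\dots+r_nx_n,\qquad 1-(r_1+\dots+r_n)\in I. \tag{3.1}
$$
These operations form a clone, of a kind studied in [16]. The choices $I=R$ and $I=0$ give modules and affine modules.

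If $\mathcal U$ is a subvariety of $\mathcal V$, let $\mathcal U^*$ be the variety obtained by adding a constant $0$ which names a one-element subalgebra. Every member of $\mathcal U$ has such an expansion. An identity holds in $\mathcal U^*$ if and only if it holds in $\mathcal U$ after $0$ is replaced by $o(w)$, where $w$ is a new variable.

**Lemma 3.3.**

1. *An affine subvariety $\mathcal U$ of $\mathcal V$ is term equivalent to some $\mathcal A(R,I)$ with $R$ semisimple, and $\mathcal U^*$ is term equivalent to the variety of $R$-modules.*
2. *If $R$ is any semisimple ring and $I$ is any left ideal, then $\mathcal A(R,I)$ is a variety whose members are all projective.*

*Proof.* By the structure theory of affine varieties [3, Chapter 9], $\mathcal U^*$ is term equivalent to the variety of modules over the ring $R$ of its unary terms. The terms of $\mathcal U$ are therefore linear forms, and the Mal'cev term is $x-y+z$.

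For $r\in R$ there is a term $t$ of $\mathcal U$ with $t(x,0)=rx$. Hence
$$
t(x,z)-t(y,z)+z=rx-ry+z
$$
is a term of $\mathcal U$. Iterating, we obtain every form with coefficient sum $1$. It follows that a form with coefficient sum $u$ is a term of $\mathcal U$ if and only if $ux$ is. Let $I$ consist of the elements $1-u$ for which $ux$ is a term. The terms $ux-x+vx$ and $r(ux)-rx+x$ show that $I$ is a left ideal. Thus the terms of $\mathcal U$ are exactly the forms (3.1).

If $s$ is a map between modules which preserves all operations $rx-ry+z$, then $s-s(0)$ is linear. For each left ideal $J$, the map $R\to R/J$ has a section in $\mathcal U$, and so it has a linear section. Hence $R$ is semisimple. This proves (1).

For (2), write $I=R\eta$ with $\eta^2=\eta$. In a module, an element $z$ forms a one-element subalgebra for (3.1) exactly when $Iz=0$. Translation by such an element is an automorphism of the reduct. Every subalgebra contains such an element, namely a value of the term $(1-\eta)x$, so it is isomorphic by translation to the reduct of a submodule. Congruences of the reduct are module congruences. Thus $\mathcal A(R,I)$ is closed under products, subalgebras and homomorphic images.

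If $h$ is a surjective homomorphism between two reducts, then $h-h(0)$ is linear and has a linear section $s$. Since $Ih(0)=0$, the map $y\mapsto s(y-h(0))$ is a homomorphism, and it is a section of $h$. $\square$

**Corollary 3.4.** *$\mathcal V$ is the join of finitely many subvarieties $\mathcal V_0,\dots,\mathcal V_k$ such that*

1. *$\mathcal V_0$ is affine, possibly trivial;*
2. *for $i\ge1$, $\mathcal V_i$ is term equivalent to a matrix power of sets or of pointed sets;*
3. *$\mathcal V_i\cap\mathcal V_j$ is trivial for $i\ne j$; and*
4. *every finitely generated simple member of $\mathcal V$ lies in some $\mathcal V_i$.*

*Proof.* Let $\mathcal V_0$ be generated by those finitely generated simple algebras in $\mathcal V$ that generate affine varieties. If $\mathcal V_0$ were not affine, then by (A) and Lemma 2.2 one of these generators would have a nontrivial strongly abelian subalgebra. This is impossible, since each generator has a Mal'cev term.

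Let $\mathbf S_i$ run through the remaining finitely generated simple algebras, up to isomorphism. By Theorem 3.2 each is two-generated, and no one of them embeds in another. Choose surjections $\pi_i\colon\mathbf F_{\mathcal V}(x,y)\to\mathbf S_i$, and choose $a_i\ne b_i$ in the image of a section of $\pi_i$. Then $\pi_j(a_i)=\pi_j(b_i)$ if and only if $i\ne j$. If there were infinitely many $\mathbf S_i$, the congruences generated by $(a_1,b_1),\dots,(a_n,b_n)$ would increase strictly with $n$. So there are finitely many, say $\mathbf S_1,\dots,\mathbf S_k$.

Put $\mathcal V_i=\mathcal V(\mathbf S_i)$ for $i\ge1$. These varieties are minimal and strongly abelian, and they are distinct by Lemma 2.2 (3). This gives (3). The join is $\mathcal V$ by Lemma 2.2 (4). $\square$

## 4. DENSITY AND INDEPENDENCE

Fix $\mathcal V_0,\dots,\mathcal V_k$ as in Corollary 3.4. Let $R$ be the semisimple ring associated with $\mathcal V_0$, and for $i\ge1$ let $m_i$ be the exponent of the matrix power $\mathcal V_i$. A term depends on at most $m_i$ variables in $\mathcal V_i$. The description of identities preceding Lemma 3.3 shows that $\mathcal V^*$ is the join of the varieties $\mathcal V_i^*$.

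We first find an idempotent for each member of the join.

**Lemma 4.1.** *For each $i$ there is a unary term $e_i$ of $\mathcal V^*$ such that $\mathcal V_i^*\models e_i(x)=x$ and $\mathcal V_j^*\models e_i(x)=0$ for all $j\ne i$.*

*Proof.* Put $m=m_1+\dots+m_k$, and choose $n$ so that $n-m$ exceeds the length of $R$ as a right module. Fix $i$. A section of
$$
\mathbf F_{\mathcal V}(x_1,\dots,x_n)\to\mathbf F_{\mathcal V_i}(x_1,\dots,x_n)
$$
gives terms $s_1,\dots,s_n$ such that $\mathcal V_i\models s_l=x_l$ for all $l$. Moreover, under any assignment in a member of $\mathcal V$, the values of these terms generate an algebra in $\mathcal V_i$. By Corollary 3.4 (3),
$$
\mathcal V_j\models s_1=\dots=s_n\qquad(j\ne i).
$$
Let $J$ be the set of indices $l$ such that $s_1$ depends on $x_l$ in some $\mathcal V_j$ with $j\ge1$ and $j\ne i$. Then $|J|\le m$.

For $i=0$, choose $l\notin J$ and put $e_0(x)=s_l(0,\dots,0,x,0,\dots,0)$, with $x$ in the $l$th place. This term has the required properties.

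For $i\ge1$, write $s_1=\lambda_1x_1+\dots+\lambda_nx_n$ in $\mathcal V_0^*$. By the choice of $n$, some $\lambda_l$ with $l\notin J$ belongs to the right ideal generated by the other coefficients. Say
$$
\lambda_l=\sum_{h\ne l}\lambda_h\rho_h .
$$
For $h\ne l$, choose a unary term equal to $-\rho_hx$ in $\mathcal V_0^*$, and let $w_h(x)$ be the result of applying $e_0$ to it. Put $w_l(x)=x$ and
$$
e_i(x)=s_l(w_1(x),\dots,w_n(x)).
$$
This equals $x$ in $\mathcal V_i^*$. It equals $0$ in $\mathcal V_0^*$ by the choice of the $\rho_h$. In each remaining $\mathcal V_j^*$, the term $s_l$ is independent of its $l$th argument and all other arguments are $0$. So it equals $0$ there too. $\square$

The next theorem says that these idempotents are jointly dense. The use of a maximal subalgebra comes from work on Hamiltonian properties of finite algebras, such as [8]. In the affine case we replace finiteness by the standard controllability argument of linear systems theory.

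**Theorem 4.2.** *Every $\mathbf A\in\mathcal V^*$ is generated by $e_0(A)\cup\dots\cup e_k(A)$.*

*Proof.* It suffices to treat $\mathbf F=\mathbf F_{\mathcal V^*}(x)$. View $\mathbf F$ as a subdirect product of the algebras $\mathbf F_i=\mathbf F_{\mathcal V_i^*}(x)$. By Lemma 4.1, $e_i(F)$ consists of all tuples in the product which are $0$ outside the $i$th component. We identify this subalgebra with $\mathbf F_i$.

Suppose that the $F_i$ do not generate $\mathbf F$. Since $\mathbf F$ is finitely generated, they lie in a maximal proper subalgebra $\mathbf M$.

The congruence generated by the pairs $(u,0)$, with $u\in\bigcup F_i$, is total. For otherwise $\mathbf F$ would have a simple quotient on which every $e_i$ vanishes. By Corollary 3.4 (4) this quotient lies in some $\mathcal V_i^*$, where $e_i$ is the identity.

Follow a chain from an element of $M$ to an element outside $M$. We find an index $i$, elements $b,b'\in F_i$ and a unary polynomial $p$ such that
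$$
c:=p(b)\notin M,\qquad c':=p(b')\in M.
$$
By maximality, $M\cup\{c\}$ generates $\mathbf F$. Expressing the parameters of $p$ in these generators, we obtain a polynomial $q(y,z)$ with parameters in $M$ such that $q(y,c)=p(y)$. In particular,
$$
q(b,c)=c,\qquad q(b',c)=c'. \tag{4.1}
$$

Consider sequences of the form
$$
z_0=c',\qquad z_j=q(u_j,z_{j-1}),\qquad u_j\in F_i .
$$
All the $z_j$ lie in $M$. The elements $b,b',u_j$ are $0$ outside the $i$th component, so (4.1) shows that every $z_j$ agrees with $c$ outside that component. We will choose the $u_j$ so that some $z_N$ agrees with $c$ in the $i$th component as well. This gives the contradiction $c\in M$. From now on we calculate in the $i$th component.

Suppose that $i\ge1$. Then $F_i=X^{m_i}$, and each coordinate of $q(y,z)$ is a coordinate of $y$, a coordinate of $z$, or a constant. Define a partial map $\varphi$ on $\{1,\dots,m_i\}$ by letting $\varphi(h)=l$ when the $h$th coordinate of $q(y,z)$ is the $l$th coordinate of $z$. Put $Q(z)=q(b,z)$ and $N=m_i$.

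If $\varphi^N(h)$ is undefined, the $h$th coordinate of $Q^N(z)$ is constant. Otherwise it is the $\varphi^N(h)$th coordinate of $z$. In that case $\varphi^N(h)$ lies on a cycle of $\varphi$, hence in the domain of $\varphi$. It follows that $Q^N(q(y,z))$ does not depend on $y$. Taking every $u_j=b$, we get
$$
z_N=Q^N(q(b',c))=Q^N(q(b,c))=c .
$$

Suppose that $i=0$. Write $q(y,z)=\alpha y+\beta z+\gamma$, with $\alpha,\beta\in R$. By (4.1),
$$
z_0-c=\alpha(b'-b),\qquad z_j-c=\beta(z_{j-1}-c)+\alpha(u_j-b).
$$
Since $R$ is right Noetherian, there are $N\ge1$ and $\rho_0,\dots,\rho_{N-1}\in R$ with
$$
\beta^N\alpha=\sum_{h<N}\beta^h\alpha\rho_h .
$$
Take $u_j=b-\rho_{N-j}(b'-b)$ for $1\le j\le N$. Then
$$
z_N-c=\Bigl(\beta^N\alpha-\sum_{h<N}\beta^h\alpha\rho_h\Bigr)(b'-b)=0,
$$
as required. $\square$

Varieties $\mathcal U_0,\dots,\mathcal U_k$ in the same language are **independent** if some term $d$ satisfies $\mathcal U_i\models d(x_0,\dots,x_k)=x_i$ for every $i$. Their join is then called their **varietal product**. Each of its members is isomorphic to a product $\mathbf A_0\times\dots\times\mathbf A_k$ with $\mathbf A_i\in\mathcal U_i$, and homomorphisms between such products act factorwise [5].

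**Corollary 4.3.** *The varieties $\mathcal V_0,\dots,\mathcal V_k$ are independent.*

*Proof.* In the notation of the last proof, $e_i(x)$ generates $\mathbf F_i$. Theorem 4.2 therefore gives a term $d$ such that
$$
\mathcal V^*\models d(e_0(x),\dots,e_k(x))=x .
$$
By Lemma 4.1, the term $d(e_0(x_0),\dots,e_k(x_k))$ equals $x_i$ in $\mathcal V_i^*$. Replacing $0$ by $o(x_0)$ turns it into a term of $\mathcal V$ which equals $x_i$ in $\mathcal V_i$. $\square$

## 5. THE CLASSIFICATION

We now drop the standing assumptions on $\mathcal V$.

**Theorem 5.1.** *For a variety $\mathcal V$ with language $L$, the following are equivalent.*

1. *Every member of $\mathcal V$ is projective.*
2. *Every member of $\mathcal V$ of size at most $(|L|+\aleph_0)^+$ is projective.*
3. *$\mathcal V$ is abelian and its finitely generated members are projective.*
4. *$\mathcal V$ is a varietal product of subvarieties $\mathcal V_0,\dots,\mathcal V_k$, $k\ge0$, where $\mathcal V_0$ is term equivalent to $\mathcal A(R,I)$ for a semisimple ring $R$ and a left ideal $I$, and each other $\mathcal V_i$ is term equivalent to a matrix power of the variety of sets or of pointed sets.*

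*Proof.* Clearly (1) implies (2). A projective algebra embeds in a free algebra, and a finitely generated algebra has size at most $|L|+\aleph_0$. Thus (2) implies (3) by Lemma 2.1. Corollaries 3.4 and 4.3, together with Lemma 3.3 (1), show that (3) implies (4).

Assume (4). Surjections of sets and of pointed sets have sections, so the same holds in their matrix powers. It holds in $\mathcal V_0$ by Lemma 3.3 (2). A surjection in $\mathcal V$ is a product of surjections in the $\mathcal V_i$, and the product of their sections is a section of it. Hence (1) holds. $\square$

The four varieties of Givant's theorem are the cases with one nontrivial factor, in which either the matrix power has exponent $1$, or $R$ is a division ring and $I$ is $R$ or $0$.

Theorem 5.1 also gives information without the abelian hypothesis.

**Corollary 5.2.** *If the finitely generated members of a variety are projective, then its abelian members form a subvariety of the kind described in Theorem 5.1 (4). This is the largest subvariety all of whose members are projective in it.*

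*Proof.* Subalgebras and products of abelian algebras are abelian. If $\mathbf B$ is a quotient of an abelian member $\mathbf A$, then each finitely generated subalgebra of $\mathbf B$ embeds in $\mathbf A$, by projectivity. So $\mathbf B$ is abelian too. The abelian members therefore form a subvariety, and both assertions follow from Theorem 5.1. $\square$

One example shows that neither (2) nor (3) can be weakened in the obvious way. Consider the variety of Boolean rings, not necessarily with unit. Let $\mathbf B$ be a countable member and let $\mathbf A\to\mathbf B$ be a surjection. Adjoining units gives a surjection onto a nontrivial countable Boolean algebra. This has a section by a theorem of Halmos [6], and the section maps $B$ into $A$. Thus all countable members are projective, although the variety is not abelian. So the word "abelian" cannot be omitted from (3), and for countable languages the bound $\aleph_1$ in (2) is best possible.
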